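\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem}

\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
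\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bs}{\mathbf s}

\begin{document}

\title[Exceptional collections and cluster coefficients]{Exceptional collections\\ for quantum cluster coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each coefficient of a skew-symmetric quantum cluster monomial is computed by the vanishing cycles of a potential on a moduli space of framed quiver representations. Efimov conjectured that the corresponding category of matrix factorizations has a full exceptional collection. We prove that this always holds after adjoining finitely many exceptional objects. We prove the conjecture itself, for every quiver and mutation sequence, when the vertices of dimension at least two span a union of Dynkin quivers. No grading on the potential is needed. We also give a quiver whose generic potential has impure vanishing cohomology on a projective moduli space.
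\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a quiver without loops or $2$-cycles, and let $W$ be a potential which is nondegenerate along a sequence of mutations. Building on \cite{KS10,Nag13}, Efimov \cite{Efi11} expressed the coefficients of the resulting quantum cluster monomials through the vanishing cycles of $\tr(W)$ on smooth varieties $\cM_\gamma$. These parametrize stable framed representations of $Q$ of dimension vector~$\gamma$. Positivity of the coefficients follows from purity of the vanishing cohomology. Davison, Maulik, Sch\"urmann and Szendr\H oi \cite{DMSS} proved purity for graded potentials, and Davison \cite{Dav18} removed the grading.

Efimov also proposed a categorical reason for purity \cite[Section 7]{Efi11}. Let $\cC_\gamma$ be the idempotent complete category of matrix factorizations of $\tr(W)$ on $\cM_\gamma$, supported on nilpotent representations. His conjecture is that $\cC_\gamma$ has a full exceptional collection. Our first result says that this is true up to stabilization (Theorem~\ref{thm:stable} and Corollary~\ref{cor:motive}).

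\begin{mainthm}
For every $\gamma$, the category $\cC_\gamma$ is the orthogonal of an exceptional collection in a smooth and proper category with a full exceptional collection. In particular, its noncommutative motive is a direct sum of copies of the unit.
\end{mainthm}

One cannot simply cancel the additional objects, since the orthogonal of an exceptional collection may contain no exceptional object at all \cite{Kuz13}. The difficulty is a categorical form of the subtraction which makes cluster positivity nontrivial. In the second part of the paper we avoid this subtraction under a condition on~$\gamma$. Call $\gamma$ \emph{admissible} if the full subquiver on the vertices $i$ with $\gamma_i\geq 2$ is a disjoint union, possibly empty, of quivers of types $A$, $D$ and~$E$. The rest of $Q$ is unrestricted. The following is proved as Theorems~\ref{thm:main} and~\ref{thm:red}.

\begin{mainthm}
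\begin{enumerate}
\item[(i)] If $\gamma$ is admissible, then $\cC_\gamma$ has a full exceptional collection.
\item[(ii)] Suppose that $W$ is nondegenerate along a reddening sequence. Then the same holds for the moduli space of stable representations of $Q$, for any general stability condition and any admissible dimension vector with an entry equal to~$1$.
\end{enumerate}
\end{mainthm}

The proof does not follow the mutation sequence. We move the stability condition along the attractor flow \cite{DM11,KS14}, on which every wall-crossing removes components from the category. The components left at the end are points, together with some ``exotic'' categories. Additive invariants might not detect the latter, so we count them with a formal variable in a scattering diagram and show that this variable cannot occur in a cluster chamber.

Purity was originally conjectured for generic potentials \cite[Conj.~6.8]{Efi11}, while \cite[Thm.~4.1]{DMSS} proves it for graded potentials on any projective framed moduli space. One may ask whether genericity suffices in that generality. It does not (Theorem~\ref{thm:impure}).

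\begin{mainthm}
There is a quiver without loops or $2$-cycles such that, for a generic potential, the vanishing cohomology of a projective moduli space of framed modules of dimension vector $(1,\ldots,1)$ is not pure.
\end{mainthm}

Our methods draw on the following earlier work.
\begin{itemize}
\item Kawamata \cite{Kaw06} built exceptional collections on toric varieties by running the minimal model program. Ballard, Favero and Katzarkov \cite{BFK} recast this as a variation of GIT quotients.
\item Toda \cite{Tod24} used Grassmannian flips to categorify the wall-crossing formula for the resolved conifold. We use the related Quot formula of Jiang and Toda \cite{Jia23,Tod23}.
\item Mou \cite{Mou19} and Qin \cite{Qin24} identified the stability and cluster scattering diagrams of a quiver with a reddening sequence. This is the numerical counterpart of the absence of exotic categories in (ii).
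\end{itemize}

\medskip\noindent{\bf Disclaimer.}
We do not prove Efimov's conjecture in full. For dimension vectors which are not admissible we obtain only the stabilized statement. Remark~\ref{rem:missing} describes what is missing.

\medskip\noindent{\bf Outline.}
Section~\ref{sec:prelim} collects facts on matrix factorizations. Section~\ref{sec:wc} describes how our categories change across two kinds of walls, and under mutation. Section~\ref{sec:app} contains the applications. We state the conjecture in Section~\ref{sec:chambers} and prove its stabilized form in Section~\ref{sec:stable}. Sections~\ref{sec:flow} and~\ref{sec:results} construct the exceptional collections, and Section~\ref{sec:impure} gives the impure example.

\medskip\noindent{\bf Conventions.}
We work over $\C$. Quivers are finite, without loops or $2$-cycles, except for the premutations in Proposition~\ref{prop:mutation}. An arrow $i\to j$ acts on a representation by a map $E_i\to E_j$, so our quivers are opposite to those of \cite{DMSS}. We put
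\[
\chi(a,b)=\sum_i a_ib_i-\sum_{i\to j}a_ib_j,\qquad \omega(a,b)=\chi(b,a)-\chi(a,b).
\]
For a real linear function $\theta$ on dimension vectors, $E$ is $\theta$-semistable if $\theta(E)=0$ and $\theta(E')\leq0$ for all $E'\subset E$. Given a set $L$ of vectors, $\theta\in L^\perp$ is \emph{general} if it kills no integer vector outside the rational span of~$L$. Categories are pretriangulated and idempotent complete. We list the components of a semiorthogonal decomposition without specifying their order.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a smooth quasiprojective variety over an affine variety $Y$, or its base change to the completion of $Y$ at a point $0$. In either case $X$ is regular. Let $f$ be a function on $X$, and let $Z\subset f^{-1}(0)$ be a closed subset lying over~$0$. We write $\MF_Z(X,f)$ for the $\Z/2$-graded dg category of matrix factorizations supported on~$Z$. An object is \emph{exceptional} if its graded endomorphism algebra is $\C$ in even degree. We use the following standard facts.

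\begin{theorem}\label{thm:mf}
\begin{enumerate}
\item[a)] A semiorthogonal decomposition of $\Perf_Z(X)$ into categories $\Perf_{Z_i}(X_i)$, which is $\C[x]$-linear when $x$ acts by $f$ and by functions $f_i$, induces one of $\MF_Z(X,f)$ into the categories $\MF_{Z_i}(X_i,f_i)$.
\item[b)] The category $\MF_Z(X,f)$ depends only on the formal completion of $(X,f)$ along the set of critical points of $f$ in $Z$. It is zero if and only if this set is empty, and it is proper if this set is proper.
\item[c)] Let $s$ be a section of a vector bundle $V$ on $X$ whose zero scheme $X'$ is regular of the expected codimension, and let $\pi\colon V^\vee\to X$ be the projection. Then
\[\MF_{Z\cap X'}(X',f)\simeq\MF_{\pi^{-1}Z}(V^\vee,f+s).\]
\item[d)] If $Z$ contains exactly one critical point, and it is nondegenerate, then $\MF_Z(X,f)$ has no nontrivial semiorthogonal decomposition.
\end{enumerate}
\end{theorem}

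\begin{proof}
By \cite{Pre11,BRTV}, the category $\MF_Z(X,f)$ is obtained from $\Fun_{\C[x]}(\Perf\C,\Perf_Z X)$ by inverting the degree two generator of $\Ext^*_{\C[x]}(\C,\C)$. Both operations preserve semiorthogonal decompositions, which gives a). For the first statement of b) see \cite{Orl11,Pre11}. The residue field at a critical point defines a nonzero object, and morphisms are computed by the cohomology of coherent sheaves supported on the critical points in $Z$; this gives the rest of b). Part c) is Kn\"orrer periodicity in the global form of \cite{Orl06,Hir17}. The functor is linear over $X$, so the assertion is local and applies to our regular schemes. In d), the category is that of graded modules over a complex Clifford algebra \cite{Dyc11}. It is semisimple, with one simple object up to shift.
\end{proof}

\begin{definition}
An \emph{exceptional extension} of a category $\cC$ is a proper $\Z/2$-graded dg category with a semiorthogonal decomposition into $\cC$ and finitely many exceptional objects. We call $\cC$ \emph{stably exceptional} if one of its exceptional extensions has a full exceptional collection.
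\end{definition}

A proper category with a semiorthogonal decomposition is smooth if and only if its components are smooth. In that case the components can be reordered by mutation; see \cite{Orl16}, which also describes gluing along a bimodule. In particular, stably exceptional categories are smooth and proper.

\begin{lemma}\label{lem:cancel}
Let $\cD$ be proper, with a semiorthogonal decomposition into $\cA$ and~$\cB$. Suppose that $\cA$ is stably exceptional. Then $\cD$ is stably exceptional if and only if $\cB$ is.
\end{lemma}

\begin{proof}
Under either hypothesis all three categories are smooth, so we may assume $\cD=\langle\cB,\cA\rangle$. Let $\cA'=\langle\cA,\cE\rangle$, where $\cA'$ and $\cE$ have full exceptional collections. Extend the gluing bimodule of $\cD$ from $\cA$ to $\cA'$ by composing with the projection $\cA'\to\cA$. Gluing gives a proper category
\[
\cD'=\langle\cB,\cA'\rangle=\langle\cB,\cA,\cE\rangle=\langle\cD,\cE\rangle,
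\]
which is an exceptional extension of both $\cB$ and $\cD$.

If $\cB$ has a full exceptional collection, then so does $\cD'$. This special case shows that an exceptional extension of a stably exceptional category is stably exceptional. The converse of that statement is immediate from the definition. In general, therefore, each of $\cB$ and $\cD$ is stably exceptional if and only if $\cD'$ is.
\end{proof}

We also need the Quot formula, conjectured by Jiang and proved in \cite{Tod23,Jia23}. For a complex $K$ of vector bundles in degrees $-1$ and $0$ on a variety~$N$, let $\Grass(K,m)$ be the derived scheme of locally free quotients of $K$ of rank~$m$. It is empty if $m<0$. It is a classical scheme if it has the expected dimension $\dim N+m(\operatorname{rk}K-m)$.

\begin{theorem}\label{thm:quot}
Let $N$ be smooth and $\delta=\operatorname{rk}K\geq0$. Then $\Perf\Grass(K,m)$ has an $N$-linear semiorthogonal decomposition into $\binom{\delta}{i}$ copies of $\Perf\Grass(K^\vee[1],m-i)$, for $0\leq i\leq\delta$.
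\end{theorem}

\section{Wall-crossing and mutation results}\label{sec:wc}

Call a dimension vector $d$ \emph{pointed} if one of its entries is~$1$. Let $d$ be pointed, and suppose that $\theta\in d^\perp$ kills no vector $a$ with $0<a<d$. The moduli space $M(d,\theta)$ of $\theta$-stable representations of $Q$ is then fine, and projective over the affine quotient \cite{Kin94}. It is empty or smooth of dimension $1-\chi(d,d)$. We declare it empty if $d$ has a negative entry.

The nilpotent representations form the fibre over the origin of the affine quotient, which is cut out by the traces of cycles of positive length. A formal potential $W$ defines a function $\tr(W)$ on the completion of the affine quotient at the origin. We write
\[
\cC(d,\theta)=\cC_{Q,W}(d,\theta)
\]
for the category of matrix factorizations of $\tr(W)$ on the corresponding base change of $M(d,\theta)$, with nilpotent support. The nilpotent critical points are the $\theta$-stable modules over the completed Jacobi algebra $\hat J(Q,W)$. By Theorem~\ref{thm:mf}b), the category $\cC(d,\theta)$ is proper and depends on $\theta$ only through this set of modules. For polynomial $W$ the completion can be omitted.

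On a product of moduli spaces, the trace of a cycle will mean its trace on the direct sum. All the decompositions below are linear over the traces of cycles of positive length. By Theorem~\ref{thm:mf}a), they therefore induce decompositions of the categories $\cC(d,\theta)$ for every~$W$.

\begin{proposition}\label{prop:wall1}
Let $d=a+b$, where each of $a$ and $b$ is nonzero at some vertex $i$ with $d_i=1$, and suppose $\delta=\omega(a,d)\geq0$. Let $\theta\in\{a,b\}^\perp$ be general, and let $\theta_\pm\in d^\perp$ be nearby points with $\pm\theta_\pm(a)>0$. Then $\Perf M(d,\theta_+)$ decomposes into $\Perf M(d,\theta_-)$ and $\delta$ copies of $\Perf(M(a,\theta)\times M(b,\theta))$.
\end{proposition}

\begin{proof}
The only vectors strictly between $0$ and $d$ killed by $\theta$ are $a$ and~$b$. A strictly semistable representation thus has two stable factors $A$ and $B$, of these dimensions, and there are no nonzero maps between them. On each side of the wall there is a single unstable stratum in the $\theta$-semistable locus. Its centre is $M(a,\theta)\times M(b,\theta)\times B\C^*$. Its normal space is $\Ext^1(A,B)$ for $\theta_+$ and $\Ext^1(B,A)$ for $\theta_-$, and $\C^*$ acts on these with weights $\pm1$. This is an elementary wall-crossing in the sense of \cite{BFK}, with windows of widths $-\chi(a,b)$ and $-\chi(b,a)$. The theorem of \cite{BFK,HL15} on such crossings decomposes the wider window into the narrower one and one copy of the category of the centre for each additional weight. The widths differ by~$\delta$.
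\end{proof}

At the next kind of wall a rigid representation occurs with arbitrary multiplicity. We pass to its perpendicular category, in the spirit of \cite{Sch91}.

\begin{proposition}\label{prop:wall2}
Suppose that $d_i=1$ and $\alpha_i=0$ for some vertex $i$. Let $\theta\in\{\alpha,d\}^\perp$ be general, and let $S$ be a $\theta$-stable representation of dimension $\alpha$ with $\Ext^1_{\C Q}(S,S)=0$. Put $\delta=|\omega(\alpha,d)|$. Let $\theta_+$ denote a nearby parameter whose value on $\alpha$ has the sign of $\omega(\alpha,d)$ (either sign if $\delta=0$), and let $\theta_-$ denote one with the opposite sign. Then $\Perf M(d,\theta_+)$ decomposes into $\binom{\delta}{j}$ copies of $\Perf M(d-j\alpha,\theta_-)$, for $0\leq j\leq\delta$.
\end{proposition}

\begin{proof}
By duality we may assume $\omega(\alpha,d)\geq 0$ and $\theta_+(\alpha)>0$. Let $\cA$ be the abelian category of $\theta$-semistable representations, in which $S$ is simple. Since $\chi(\alpha,\alpha)=1$, no other simple object has dimension proportional to~$\alpha$. Looking at the vertex $i$, we see that an object $E\in\cA$ with dimension in $d+\Z\alpha$ has exactly one composition factor different from~$S$. Hence $E$ is $\theta_+$-stable if and only if $\Hom(S,E)=0$, and $\theta_-$-stable if and only if $\Hom(E,S)=0$.

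Put $m=-\chi(\alpha,d)$ and $N=M(d+m\alpha,\theta_+)$, with universal family~$F$. Then $\RHom(S,F)=0$. The complex $K=\RHom(F,S)^\vee$ on $N$ lies in degrees $-1$ and $0$ and has rank~$\delta$.

A point of $\Grass(K,m)$ is a map $F\to S^{\oplus m}$ with linearly independent components, up to change of basis. It is surjective because $S$ is simple in~$\cA$, and its kernel is a point of $M(d,\theta_+)$. Conversely, for $E\in M(d,\theta_+)$ the space $\Ext^1(S,E)$ has dimension $m$, and the universal extension
\[0\to E\to F\to S\otimes\Ext^1(S,E)\to0\]
is a point of~$N$. Both constructions work in families, so $M(d,\theta_+)=\Grass(K,m)$.

For the other side, let $F'$ be the fibre of the natural map $F\to K\otimes S$. The map $F\to S\otimes\Hom(F,S)^\vee$ is surjective at every point, so $F'$ is a family of objects of~$\cA$. It has dimension $d+(m-\delta)\alpha$, and
\[\RHom(F',S)=0,\qquad\RHom(S,F')=K[-1].\]
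This identifies $N$ with $M(d+(m-\delta)\alpha,\theta_-)$; the inverse sends $F'$ to the cone of $\RHom(S,F')\otimes S\to F'$. The dual of the previous paragraph, using subobjects $S^{\oplus l}\subset F'$, gives
\[M(d-j\alpha,\theta_-)=\Grass(K^\vee[1],m-\delta+j).\]
All these spaces have the expected dimension or are empty. For example, $1-\chi(d,d)=\dim N+m(\delta-m)$. The result follows from Theorem~\ref{thm:quot}.
\end{proof}

We turn to the mutation $\mu_k$ of quivers with potential \cite{DWZ08}. Let $a_{ij}$ be the number of arrows $i\to j$. If $\theta_k<0$, define $d'$ and $\theta'$ by
\begin{equation}\label{eq:mut}
d'_k=\sum_ia_{ik}d_i-d_k,\quad\theta'_k=-\theta_k,\qquad d'_i=d_i,\quad\theta'_i=\theta_i+a_{ik}\theta_k\quad(i\neq k).
\end{equation}
If $\theta_k>0$, use the same formulas with $a_{ki}$ in place of $a_{ik}$. The next statement is a form of Seiberg duality.

\begin{proposition}\label{prop:mutation}
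Suppose that $d_i=1$ for some $i\neq k$, and let $\theta\in d^\perp$ be general. Then $\cC_{Q,W}(d,\theta)\simeq\cC_{\mu_k(Q,W)}(d',\theta')$.
\end{proposition}

\begin{proof}
We treat $\theta_k<0$, the other case being dual. Collect the arrows at $k$ into maps $p\colon E_{\rm in}\to E_k$ and $q\colon E_k\to E_{\rm out}$. Stability forces $p$ to be surjective. In the premutation, these maps are replaced by
\[
p^*\colon E'_k\to E_{\rm in},\qquad q^*\colon E_{\rm out}\to E'_k,\qquad r\colon E_{\rm in}\to E_{\rm out}.
\]
The potential is $[W]+rp^*q^*$, where $[W]$ is obtained from $W$ by writing $r$ for~$qp$. Let $M'$ be the moduli space of $\theta'$-stable representations of the premutation of dimension~$d'$. On $M'$ the map $p^*$ is injective. Let $X\subset M'$ be the smooth subvariety $q^*=0$. Adding arrows preserves stability, so the total space of the bundle $\Hom(E_{\rm out},E_k')$ over $X$ is open in~$M'$. The section $s=rp^*$ of the dual bundle is transverse to zero, because $p^*$ is injective.

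We claim that $s^{-1}(0)=M(d,\theta)$, under the correspondence $E'_k=\ker p$ and $r=qp$. Only stability has to be compared. Consider subspaces $U_i\subset E_i$, for $i\neq k$, which are preserved by $r$ and by the arrows not meeting~$k$. For $Q$, their most destabilizing extension to a subrepresentation has $U_k=p(U_{\rm in})$. For $X$ it has $U'_k=U_{\rm in}\cap\ker p$. By \eqref{eq:mut} we have $\theta(U)=\theta'(U')$, which proves the claim.

At a critical point we have $p^*q^*=-\partial[W]/\partial r$. The right side is a sum of paths of positive length avoiding~$k$. So $q^*(U_{\rm out})\subset U'_k$ holds automatically, and every nilpotent critical point of $M'$ lies in the bundle over~$X$. The same identity shows that a critical point is nilpotent if and only if its image in $X$ is. On $s^{-1}(0)$, the two notions of nilpotence agree. Parts b) and c) of Theorem~\ref{thm:mf} now identify $\cC_{Q,W}(d,\theta)$ with the category attached to~$M'$.

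By \cite[Thm.~4.6]{DWZ08}, an automorphism of the completed path algebra carries the premutation to the direct sum of $\mu_k(Q,W)$ and a trivial quiver with potential. Such an automorphism acts on families of nilpotent representations and preserves their subrepresentations. It therefore acts on the formal completion of $M'$ along the nilpotent locus, and matches the two functions. For the direct sum, the arrows of the trivial summand vanish at every critical point. An open set containing these points is thus a bundle $V\oplus V^\vee$ over the moduli space for $\mu_k(Q)$, and the trivial potential is the pairing on this bundle. Parts b) and c) of Theorem~\ref{thm:mf} finish the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Cluster chambers and Efimov's conjecture}\label{sec:chambers}

Let $Q$ have $n$ vertices, and let $W$ be nondegenerate along $\bs=(k_1,\ldots,k_r)$. In this subsection a module is a finite-dimensional $\hat J(Q,W)$-module.

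By the dual form of \cite[Thm.~3.4]{Nag13}, which rests on \cite{KY11}, there are torsion pairs $(T_j,F_j)$ on the category of modules, for $0\leq j\leq r$, with $F_0=0$ and the following properties. The tilted heart $\langle F_j[1],T_j\rangle$, in the derived category of the Ginzburg algebra, is equivalent to the category of modules for the $j$th mutated quiver with potential. Consecutive hearts differ by a tilt at a simple object. Let $\sigma_j\subset\R^n$ be the open cone of those $\theta$ which are positive on the simple objects of the $j$th heart. Thus $\sigma_0=\R^n_{>0}$, and consecutive cones share a facet.

These are the $g$-vector cones of the mutation sequence. The map \eqref{eq:mut} for $k=k_1$ carries $\sigma_1,\ldots,\sigma_r$ to the cones attached to $\mu_{k_1}(Q)$ and $(k_2,\ldots,k_r)$; this is the mutation rule for $g$-vectors \cite{DWZ10,Nag13}. The sequence is \emph{reddening} if $\sigma_r=-\sigma_0$.

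\begin{lemma}\label{lem:chambers}
If $\theta\in\sigma_j$, there is no nonzero $\theta$-semistable module. If $\theta$ is interior to a facet of $\sigma_j$, there is exactly one $\theta$-stable module, and it has no self-extensions as a module.
\end{lemma}

\begin{proof}
In both cases $\theta\geq0$ on $T_j$ and $\theta\leq 0$ on $F_j$. So $\theta$ vanishes on the torsion and torsion-free parts of a semistable module. In the first case both parts are zero. In the second, they are built, up to shift, from the unique simple object of the tilted heart killed by~$\theta$. This object lies in $T_j$ or in $F_j[1]$. It has no self-extensions, because the mutated quiver has no loops.
\end{proof}

Fix $\lambda\in\N^n$. Let $Q^\lambda$ be obtained from $Q$ by adding a vertex $\infty$ and $\lambda_i$ arrows $\infty\to i$ for each~$i$. We extend $\theta\in\R^n$ to $Q^\lambda$ by requiring that it kill the dimension vector $(\gamma,1)$ under consideration. For general $\theta\in\sigma_r$ put
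\[
\cC_\gamma=\cC_{Q^\lambda,W}((\gamma,1),\theta).
\]
The nilpotent critical points are the modules $E\in F_r$ with a map $u$ from the projective module of multiplicity $\lambda$, such that $\coker u\in T_r$. This is the locus used in \cite{Efi11} and \cite[Section 4.5]{DMSS}, where $(Q,W)$ is called the mutated quiver with potential and $\bs$ is read backwards. The smooth variety used there and ours are open in the same stack. By Theorem~\ref{thm:mf}b) they give the same category. For generic polynomial $W$ the support condition is automatic \cite[Prop.~3.1]{Efi11}.

\begin{conjecture}[Efimov]
The category $\cC_\gamma$ has a full exceptional collection.
\end{conjecture}

\subsection{The conjecture up to stabilization}\label{sec:stable}

\begin{theorem}\label{thm:stable}
The category $\cC_\gamma$ is stably exceptional for every $\gamma$.
\end{theorem}

\begin{proof}
The pair $(Q^\lambda,W)$ is nondegenerate along $\bs$. This follows from the proof of \cite[Prop.~4.10]{DMSS}, which uses only that the added arrows create no new oriented cycle. Let $P_j$ be its $j$th mutation. Say that a cone in $\R^n$ is \emph{good} for $P_j$ if $\cC_{P_j}((\gamma,1),\theta)$ is stably exceptional for every $\gamma$ and every general $\theta$ in that cone.

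The positive orthant is good for $P_0$. Indeed $\infty$ is a source, so the moduli space is empty for $\gamma\neq0$ and a point for $\gamma=0$.

Suppose that the positive orthant is good for $P_{j-1}$, and put $k=k_j$. We claim that the cluster chamber across the facet $\theta_k=0$ is also good. Inside either chamber the categories do not depend on $\theta$, by the description of the critical points in terms of the torsion pair. Apply Proposition~\ref{prop:wall2} to the simple representation at~$k$. The number $\omega(e_k,d)$ is constant on $d+\Z e_k$. If $\theta_-$ lies in the positive orthant, the claim follows from Lemma~\ref{lem:cancel}. Otherwise $\cC(d,\theta_+)$ is stably exceptional, and it decomposes into $\cC(d,\theta_-)$ and copies of $\cC(d-le_k,\theta_-)$ with $l>0$. The claim then follows from Lemma~\ref{lem:cancel} by induction on~$d_k$.

By Proposition~\ref{prop:mutation}, the positive orthant is therefore good for $P_j$. By induction it is good for $P_r$. Applying Proposition~\ref{prop:mutation} another $r$ times shows that $\sigma_r$ is good for~$P_0$.
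\end{proof}

\begin{corollary}\label{cor:motive}
The category $\cC_\gamma$ is smooth and proper, and its $\Z/2$-graded noncommutative Chow motive is a direct sum of copies of the unit. In particular $K_0(\cC_\gamma)$ is free of finite rank, and $K_0(\cC_\gamma)\otimes\C\cong HH_*(\cC_\gamma)$.
\end{corollary}

\begin{proof}
Motives are additive in semiorthogonal decompositions. So the motive of $\cC_\gamma$ is a summand of a finite sum of units. The endomorphism ring of the unit is $\Z$, and an idempotent integer matrix has free image.
\end{proof}

\subsection{The attractor flow}\label{sec:flow}

In this subsection $(Q,W)$ is arbitrary and $d_0$ is an admissible dimension vector. Every $d\leq d_0$ is then admissible.

Let $d\leq d_0$ be pointed, and let $\Delta$ be the full subquiver on the vertices with $d_i\geq2$. Consider a general point $\theta$ of a wall $\{a,d\}^\perp$, where $0<a<d$. If neither $a$ nor $d-a$ is supported on $\Delta$, then Proposition~\ref{prop:wall1} applies. Otherwise we may assume that $a$ is supported on~$\Delta$. Every strictly semistable representation of dimension $d$ then has a stable factor of dimension proportional to~$a$. If there is no such stable representation, the moduli space does not change across the wall. If there is one, it is rigid because $\Delta$ is a union of Dynkin quivers, and Proposition~\ref{prop:wall2} applies. This accounts for all walls.

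The \emph{attractor point} of $d$ is $\theta_d=\omega(d,-)\in d^\perp$. Since $\theta_d(a)=-\omega(a,d)$, it lies on the side $\theta_-$ of every wall with $\delta>0$. Fix a general point $\theta_d^*\in d^\perp$ close to~$\theta_d$. The walls through $\theta_d$ have $\delta=0$, so $\cC(d,\theta_d^*)$ does not depend on this choice.

\begin{definition}
A pointed vector $d\leq d_0$ is \emph{exotic} if it is not a basis vector $e_i$ and $\cC(d,\theta_d^*)\neq0$.
\end{definition}

A vector with acyclic support is not exotic. If the support is disconnected, there is no stable representation. Otherwise a sink $k$ of the support gives a subrepresentation of dimension $e_k$, and $\theta_d(e_k)>0$.

We count exotic vectors with a variable $t$. Consider the nilpotent Lie algebra over $\Q[t]$ with basis $z^d$, for $0<d\leq d_0$, and bracket
\[[z^a,z^b]=\omega(a,b)z^{a+b},\]
where $z^{a+b}=0$ unless $a+b\leq d_0$. A scattering diagram attaches a group element to a general point $\theta\in d^\perp$. Let $\Omega(d,\theta)$ be the coefficient of $z^d$ in its logarithm. We use the following theorem of Kontsevich and Soibelman \cite[Section 3]{KS14}; see also \cite[Section 1.2]{GHKK}. A consistent scattering diagram is determined by the ordered product of its elements along a path from the positive to the negative orthant. It is also determined by its initial data $\Omega(d,\theta_d^*)$, and these can be prescribed arbitrarily. We take
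\[
\Omega(d,\theta_d^*)=
\begin{cases}
(-1)^{l-1}/l^2&\text{if }d=le_i,\\
t&\text{if $d$ is exotic},\\
0&\text{otherwise.}
\end{cases}
\]
At $t=0$ this is a truncation of the cluster scattering diagram of~$Q$.

\begin{proposition}\label{prop:flow}
Let $d\leq d_0$ be pointed and $\theta\in d^\perp$ general. Then $\Omega(d,\theta)\in\N[t]$. The category $\cC(d,\theta)$ has a semiorthogonal decomposition into $\Omega(d,\theta)|_{t=1}$ nonzero components, of which at least $\Omega(d,\theta)|_{t=0}$ are generated by an exceptional object.
\end{proposition}

\begin{proof}
We first compute the jumps of $\Omega$. At a wall as in Proposition~\ref{prop:wall1}, consistency in degree $d$ involves only the bracket $[z^a,z^b]$. It gives
\begin{equation}\label{eq:wc1}
\Omega(d,\theta_+)=\Omega(d,\theta_-)+\delta\,\Omega(a,\theta)\,\Omega(b,\theta).
\end{equation}
No exotic vector is supported on $\Delta$, so in degrees supported on $\Delta$ our diagram is the cluster scattering diagram of~$\Delta$. By \cite[Thm.~1.5]{Bri17}, this is the stability scattering diagram of~$\Delta$. For $\alpha$ primitive, its element at a general $\theta\in\alpha^\perp$ is therefore $\exp\sum_l(-1)^{l-1}z^{l\alpha}/l^2$ if there is a $\theta$-stable representation of dimension $\alpha$, and is trivial otherwise. In the second case $\Omega(d,\theta)$ does not jump. In the first, conjugation by this element multiplies the terms with degrees in $d+\Z\alpha$ by $(1+z^\alpha)^{\pm\delta}$, and consistency gives
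\begin{equation}\label{eq:wc2}
\Omega(d,\theta_+)=\sum_j\binom{\delta}{j}\,\Omega(d-j\alpha,\theta_-).
\end{equation}
These are the primitive and semiprimitive wall-crossing formulas of \cite{DM11}. They match Propositions~\ref{prop:wall1} and~\ref{prop:wall2} term by term.

Now join $\theta$ to $\theta^*_d$ by a segment, perturbed so that it meets the walls at general points. It crosses each wall from the side $\theta_+$ to the side $\theta_-$. Each crossing splits off components indexed by smaller pointed vectors. By induction on $d$, we obtain a decomposition of $\Perf M(d,\theta)$ into categories
\[
\Perf\bigl(M(d_1,\theta^*_{d_1})\times\cdots\times M(d_l,\theta^*_{d_l})\bigr)
\]
with all $d_j$ pointed. By \eqref{eq:wc1} and \eqref{eq:wc2}, the sum of $\prod_j\Omega(d_j,\theta^*_{d_j})$ over these components is $\Omega(d,\theta)$.

Pass to matrix factorizations. The nilpotent critical locus of a product is the product of those of the factors. By Theorem~\ref{thm:mf}b), a component is nonzero exactly when each $d_j$ is a basis vector or is exotic. It then contributes $t^e$ to $\Omega(d,\theta)$, where $e$ is the number of exotic factors. The other components contribute zero. If $e=0$, the product is a point with the zero function, and its category is generated by an exceptional object.
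\end{proof}

\subsection{Exceptional collections: results}\label{sec:results}

We return to the setting of Section~\ref{sec:chambers}. Choose a path $\ell$ which runs through $\sigma_0,\ldots,\sigma_r$ and the interiors of their successive common facets, and which meets the walls at general points. We apply Section~\ref{sec:flow} either to $Q$ or to $Q^\lambda$.

\begin{lemma}\label{lem:path}
Let $b\leq d_0$ be a pointed vector supported on $Q$, and let $\theta$ be a point where $\ell$ meets $b^\perp$. Then $\Omega(b,\theta)$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Suppose $\Omega(b,\theta)\neq0$. By Proposition~\ref{prop:flow} the category $\cC(b,\theta)$ is nonzero, so there is a $\theta$-stable module of dimension~$b$. By Lemma~\ref{lem:chambers}, the point $\theta$ lies on a facet, and this module is unique and has no self-extensions. Its self-extensions form the tangent space of the critical scheme, so it is a nondegenerate critical point. Theorem~\ref{thm:mf}d) and Proposition~\ref{prop:flow} give $\Omega(b,\theta)|_{t=1}=1$.

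In the cluster scattering diagram, a facet of a $g$-vector cone with primitive positive normal $b$ carries the wall function $1+z^b$ \cite[Sections 1.3 and 2]{GHKK}. Hence $\Omega(b,\theta)|_{t=0}=1$. A polynomial in $\N[t]$ with these two values is equal to~$1$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\gamma$ is admissible, then $\cC_\gamma$ has a full exceptional collection.
\end{theorem}

\begin{proof}
The vector $d_0=(\gamma,1)$ is admissible for $Q^\lambda$. We show that $\Omega((\gamma',1),\theta)$ is independent of $t$, for all $\gamma'\leq\gamma$ and all $\theta$ on $\ell$ off the walls.

In $\sigma_0$ the moduli spaces with $\gamma'\neq0$ are empty. By Proposition~\ref{prop:flow} the polynomial is then $0$, and for $\gamma'=0$ it is~$1$. Along $\ell$, these polynomials change only by \eqref{eq:wc1} and \eqref{eq:wc2}. In \eqref{eq:wc1}, one of the two summands of the dimension vector is supported on $Q$, and the corresponding factor is $0$ or $1$ by Lemma~\ref{lem:path}. Each crossing therefore transforms our list of polynomials by a unitriangular integer matrix or its inverse. They remain independent of~$t$.

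In $\sigma_r$ the values at $t=0$ and $t=1$ thus agree. By Proposition~\ref{prop:flow}, every component of $\cC_\gamma$ is generated by an exceptional object.
\end{proof}

\begin{theorem}\label{thm:red}
Suppose that $W$ is nondegenerate along a reddening sequence. Let $d$ be an admissible pointed dimension vector for $Q$. Then $\cC(d,\theta)$ has a full exceptional collection for every general $\theta\in d^\perp$. Unless $d$ is a basis vector, there is no $\theta_d^*$-stable $\hat J(Q,W)$-module of dimension~$d$.
\end{theorem}

\begin{proof}
Take $d_0=d$. The path $\ell$ now joins the positive orthant to the negative one. For pointed $b\leq d$, the coefficients $\Omega(b,\theta)$ along $\ell$ are independent of $t$ by Lemma~\ref{lem:path}. Any other $b\leq d$ is supported on the Dynkin subquiver $\Delta$, where the diagram does not involve~$t$. So the ordered product along $\ell$ is independent of~$t$. This product determines the diagram, and hence the initial data are independent of~$t$. Thus no $b\leq d$ is exotic. The two assertions follow from Proposition~\ref{prop:flow} and Theorem~\ref{thm:mf}b).
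\end{proof}

\begin{remark}\label{rem:missing}
Admissibility enters through the list of walls in Section~\ref{sec:flow}. Without it, stable factors with self-extensions can occur with multiplicity, and so can two factors of non-proportional dimensions. Both already happen for the quiver with two vertices and three parallel arrows. To extend our argument one needs categories attached to vectors which are not pointed, together with analogues of Propositions~\ref{prop:wall1} and~\ref{prop:wall2} at these walls. We have not obtained them.
\end{remark}

\subsection{A generic potential which is not pure}\label{sec:impure}

We finish by showing that some hypothesis on the quiver or the stability condition is necessary, even for the dimension vector $(1,\ldots,1)$. As in Reineke's construction of arbitrary projective varieties from quivers \cite{Rei13}, we encode equations by arrows. Our target is the singularity
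\[
T_{4,4,4}\colon\quad \xi_1\xi_2\xi_3+\xi_1^4+\xi_2^4+\xi_3^4 ,
\]
whose monodromy is not semisimple \cite[Ex.~9.1]{SS85}.

Let $A_0=\{a_1,a_2,a_3\}$ be a cyclically ordered set, and let $A_1,A_2,A_3$ be cyclically ordered sets with four elements each. Let $A$ be their disjoint union, and write $a^+$ for the successor of $a\in A$. Put $i(a)=j$ if $a=a_j$ or $a\in A_j$, for $j=1,2,3$. The quiver $Q$ has the following $46$ vertices:
\begin{itemize}
\item a root $\rho$;
\item \emph{upper} vertices $v_1,v_2,v_3$, and $h_a$ for $a\in A$;
\item \emph{lower} vertices $s_a$ for $a\in A$, and $w_a$ for $a\in A\setminus A_0$.
\end{itemize}
Its \emph{solid} arrows are one arrow from $\rho$ to each upper vertex, together with
\[
v_{i(a)}\to s_a,\quad h_a\to s_{a^+}\quad(a\in A),\qquad h_a\to w_a,\quad h_{a_{i(a)}}\to w_a\quad(a\notin A_0).
\]
The remaining arrows are $x_a\colon s_a\to h_a$ for $a\in A$, then $y_a\colon w_a\to v_{i(a)}$ for $a\notin A_0$, and $m_l\colon l\to\rho$ for each lower vertex~$l$. There are no loops or $2$-cycles, and exactly two solid arrows end at each lower vertex.

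Let $M$ be the smooth variety of representations of dimension $(1,\ldots,1)$ which are generated at~$\rho$. It is the framed moduli space with one framing arrow at $\rho$ and stability parameter in the negative orthant.

\begin{theorem}\label{thm:impure}
Let $W$ be a polynomial potential on $Q$ in which every cycle of length at most $8$ has nonzero coefficient. Then $\tr(W)$ has an isolated nilpotent critical point on $M$ which is stably equivalent to a singularity of type $T_{4,4,4}$. For generic $W$, the nilpotent critical locus $Z\subset M$ is a projective union of connected components of the critical locus, and its vanishing cohomology is not pure.
\end{theorem}

\begin{proof}
Work on the open set where all solid arrows are nonzero. Normalize to $1$ the arrows leaving $\rho$, and one of the two solid arrows ending at each lower vertex~$l$. Call the other one $\tau_l$. Then $(\tau,x,y,m)$ are coordinates, and
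\[
\tr(W)=F(\tau,x)+\sum_l m_lP_l(\tau,x)+\sum_{a\notin A_0}y_aL_a(\tau,x)+H,\qquad H\in(m,y)^2.
\]
Below, a unit means a function which does not vanish where $x=0$.

A cycle avoiding the arrows $m_l$ and $y_a$ is a power of one of the four cycles given by the sets $A_j$. These have lengths $6$ and $8$. Hence
\[F=\sum_{j=0}^3u_j\prod_{a\in A_j}x_a\]
with units~$u_j$. The two triangles containing $m_l$ give $P_l(\tau,0)=c_l+c_l'\tau_l$, with $c_lc_l'\neq0$. A path from $v_{i(a)}$ to $w_a$ which avoids $\rho$ must use $x_a$ or $x_{a_{i(a)}}$. The two shortest such paths close up to cycles of length~$4$. Hence $L_a=u_ax_a+u'_ax_{a_{i(a)}}$ with units $u_a$ and~$u_a'$.

Let $p$ be the point where $x=y=m=0$ and $\tau_l=-c_l/c_l'$. It is nilpotent, since the solid arrows form an acyclic quiver. The functions $\xi_j=x_{a_j}$, together with $\eta=(P,L,m,y)$, are local coordinates centred at~$p$. The function $\tr(W)$ has no linear term at~$p$. Its quadratic part is $\sum m_lP_l+\sum y_aL_a$ plus a quadratic form in $(m,y)$, so it is a nondegenerate form in~$\eta$.

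On $\eta=0$, each $x_a$ is a unit times $\xi_{i(a)}$. Thus
\[
\tr(W)|_{\eta=0}=\tilde u_0\,\xi_1\xi_2\xi_3+\tilde u_1\xi_1^4+\tilde u_2\xi_2^4+\tilde u_3\xi_3^4
\]
with $\tilde u_j(0)\neq0$. The derivatives of $\tr(W)$ with respect to $\eta$, restricted to $\eta=0$, vanish to order at least $3$ in~$\xi$. Indeed, the term of $F$ with $j=0$ is divisible by $\xi_1\xi_2\xi_3$, and its other terms have order~$4$. Eliminating $\eta$ by the splitting lemma therefore changes the displayed function only in order at least~$6$. The result has type $T_{4,4,4}$.

Adding squares changes the monodromy at most by a sign, so the monodromy at $p$ is not semisimple. By \cite[Thm.~2.1]{DMSS}, the vanishing cohomology at $p$ is not pure. For generic $W$, the set $Z$ is the intersection of the critical locus with $\tr(W)^{-1}(0)$, by \cite[Prop.~3.1]{Efi11}. It is therefore a union of connected components of the critical locus. It is projective because it is closed in the nilpotent locus. Its vanishing cohomology contains that of $p$ as a direct summand.
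\end{proof}

\end{document}
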